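\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title[Multipliers for symmetric forms]{On the degree of multipliers in Hilbert's 17th problem for Symmetric Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Positive Polynomials, Sums of Squares, Symmetric forms, Hilbert's 17th problem}
\subjclass[2020]{11E76, 11E25, 05E05}

\begin{document}

\begin{abstract}
By work of Choi and Lam, completed by Goel, Kuhlmann and Reznick, for each $n\geq4$ some positive semidefinite (psd) symmetric $n$-ary quartic is not a sum of squares (sos). For every psd symmetric $n$-ary quartic $f$, we determine the least degree of a nonzero sos form $Q$ such that $Qf$ is sos, and we give an explicit $Q$ of that degree. The largest value that occurs is exactly $2\lfloor n/2\rfloor-2$. We also show that a quadratic $Q$ exists for each psd symmetric $n$-ary form of degree $2d$ if and only if $n\leq2$, or $d=1$, or $(n,2d)$ is one of $(3,4)$, $(3,6)$, $(4,4)$, $(5,4)$.
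\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a real form of degree $2d$ in $n$ variables. We say that $f$ is \textit{positive semidefinite} (psd) if $f\geq0$ on $\mathbb{R}^n$, and a \textit{sum of squares} (sos) if $f=\sum h_i^2$ with real forms $h_i$. A \textit{multiplier} of $f$ is a nonzero sos form $Q$ such that $Qf$ is sos. By Artin's solution \cite{Artin} of Hilbert's 17th problem, every psd form $f$ has a multiplier, and we write $\mu(f)$ for the least degree of one. Let $(\mathcal{Q}_r)$ be the question: for which pairs $(n,2d)$ does every psd form satisfy $\mu(f)\leq2r$? Let $\mathcal{Q}_r(S)$ be the same question for the cone $S\mathcal{P}_{n,2d}$ of symmetric psd forms.

Hilbert \cite{H88} answered $(\mathcal{Q}_0)$ in 1888: the pairs are those with $n\leq2$, those with $d=1$, and $(3,4)$. In 1893 he showed that psd ternary sextics have quadratic multipliers \cite{H93}. Very recently Coleman and Pasechnik \cite{CP} answered $(\mathcal{Q}_1)$: exactly the two pairs $(3,6)$ and $(4,4)$ are added to the list of 1888. Blekherman, Gouveia and Pfeiffer \cite{BGP} showed that there is no bound in terms of $d$ alone. They constructed nonnegative inhomogeneous quartics in $n$ variables whose multipliers have degree at least $2\lfloor n/2\rfloor-2$. Their upper bounds hold on finite sets, such as the hypercube; on $\mathbb{R}^n$ the general bound of \cite{LPR} is a tower of exponentials.

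Choi and Lam \cite{CL} stated that $\mathcal{Q}_0(S)$ has the same answer as $(\mathcal{Q}_0)$. Goel, Kuhlmann and Reznick \cite{GKR} supplied the missing part of the proof. They showed that for $m\geq2$ the symmetric quartics
\begin{align*}
L_{2m+1}&=m(m+1)\sum_{i<j}(x_i-x_j)^4-\Big(\sum_{i<j}(x_i-x_j)^2\Big)^2,\\
C_{2m}&=L_{2m+1}(x_1,\ldots,x_{2m},0),
\end{align*}
in $2m+1$ and $2m$ variables respectively, are psd and not sos. Blekherman and Riener \cite{BR} described all symmetric sos quartics. Guo, Kaltofen and Zhi \cite{GKZ} certified by computer that certain symmetric sextics in four and five variables have no quadratic multiplier. Debus and Schabert \cite{DS} showed that Artin's theorem fails for symmetric functions, where one identity is required for all $n$.

In this paper we answer $\mathcal{Q}_r(S)$ for quartics and every $r$:
\begin{equation}\label{eq:intro}
\mu(f)\leq2r\ \text{ for all } f\in S\mathcal{P}_{n,4}\quad\text{if and only if}\quad n\leq2r+3.
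\end{equation}
The case $r=0$ is the result of \cite{CL,GKR}. In fact we compute $\mu(f)$ for each individual $f\in S\mathcal{P}_{n,4}$, and give an explicit multiplier of that degree (Theorem \ref{thm:main}). The forms $L_{2m+1}$ and $C_{2m}$ turn out to be worst cases (Theorem \ref{thm:max}). We then answer $\mathcal{Q}_1(S)$ in all degrees (Theorem \ref{thm:quadratic}). Here the analogy found by Choi and Lam breaks down: the answers to $\mathcal{Q}_1(S)$ and $(\mathcal{Q}_1)$ differ, at the single pair $(5,4)$. The following chart shows what we obtain for $\mu_S(n,2d):=\sup\{\mu(f):f\in S\mathcal{P}_{n,2d}\}$.

\medskip
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}
\hline
deg $\setminus$ var&2&3&4&5&6&7&8&9&$\ldots$\\ \hline
2&0&0&0&0&0&0&0&0&$\ldots$\\ \hline
4&0&0&2&2&4&4&6&6&$\ldots$\\ \hline
6&0&2&$\geq4$&$\geq4$&$\geq4$&$\geq4$&$\geq6$&$\geq6$&$\ldots$\\ \hline
$\geq8$&0&$\geq4$&$\geq4$&$\geq4$&$\geq4$&$\geq4$&$\geq6$&$\geq6$&$\ldots$\\ \hline
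\end{tabular}
\end{center}
\medskip

Our lower bound for quartics follows the method of \cite{BGP}, in the form given in \cite{LPWY}. Most of the work lies in the matching upper bound on $\mathbb{R}^n$.

\section{Multipliers of least degree for Symmetric quartics}

We begin with $\mathcal{Q}_r(S)$ for $2d=4$. In this section $n\geq4$ and $m=\lfloor n/2\rfloor$. Put
\[
t=\frac1n\sum_i x_i,\qquad z_i=x_i-t,\qquad P=\sum_i z_i^2,\qquad P_3=\sum_i z_i^3,
\]
and, for $\gamma\in\mathbb{R}$,
\[
H_\gamma=\sum_i\Big(z_i^2-\gamma tz_i-\frac Pn\Big)^2=H_0-2\gamma tP_3+\gamma^2t^2P.
\]
A symmetric quartic $f$ has a unique expression as on the left below, and we attach to it the polynomial $F$ on the right:
\[
f=at^4+bt^2P+ctP_3+eH_0+gP^2,\qquad F(t,s)=at^4+bt^2+cts+es^2+g.
\]
Thus $H_\gamma$ corresponds to $(s-\gamma t)^2$. Our multipliers will be the forms
\[
D_k=\sum_{\sigma\in S_n}\ \prod_{i=1}^k\big(x_{\sigma(2i-1)}-x_{\sigma(2i)}\big)^2\qquad(0\leq k\leq m-1).
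\]
By \textit{rescaling $t$} we mean the linear substitution that multiplies $t$ by a nonzero constant and fixes all $z_i$. It fixes $D_k$, and it preserves the psd and the sos forms.

For a real number $j$, let $f_j(\alpha,\beta)$ be the binary quartic obtained by writing $f$ in the power sums and replacing $\sum x_i^q$ by $j\alpha^q+(n-j)\beta^q$. For $j=0,1,\ldots,n$ this is a restriction of $f$. Under this replacement, with $s=(n-2j)(\alpha-\beta)/n$, we have
\[
P=\frac{j(n-j)}n(\alpha-\beta)^2,\qquad P_3=sP,\qquad H_0=s^2P.
\]
Normalising to $\alpha>\beta$ and $P=1$, we find for $0<j\leq n/2$ that
\begin{equation}\label{eq:sj}
f_j\text{ is psd}\iff F(t,s_j)\geq0\text{ for all }t\in\mathbb{R},\qquad s_j:=\frac{n-2j}{\sqrt{nj(n-j)}}.
\end{equation}
As $j$ runs through $(0,n/2]$, the number $s_j$ decreases from $\infty$ to $0$.

\begin{lem}\label{lem:interval}
If $f\in S\mathcal{P}_{n,4}$, then $B(f):=\{j\in(0,n/2]:f_j\text{ is not psd}\}$ is an interval, possibly empty, that contains no integer.
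\end{lem}

\begin{proof}
It contains no integer because $f$ is psd. We have $a=f(1,\ldots,1)\geq0$, and after rescaling $t$ we may assume $c\leq0$. Then $F(t,s)\geq F(|t|,s)$ for $s\geq0$, and $F(\sqrt\tau,\sqrt\sigma)$ is a convex function of $(\tau,\sigma)\in[0,\infty)^2$. The set where this function is negative is convex, so it projects to an interval on the $\sigma$-axis. Now use (\ref{eq:sj}).
\end{proof}

\begin{df}
The \textbf{index} $k(f)$ of $f\in S\mathcal{P}_{n,4}$ is $\lfloor j\rfloor$ for any $j\in B(f)$. If $B(f)$ is empty, we set $k(f)=0$.
\end{df}

We have $0\leq k(f)\leq m$, and $k(f)=m$ is possible only for odd $n$. For $n=2m+1$, the identities $\sum_{i<j}(x_i-x_j)^4=nH_0+4P^2$ and $\sum_{i<j}(x_i-x_j)^2=nP$ give
\begin{equation}\label{eq:L}
L_n=nm(m+1)\,(H_0-s_m^2P^2),\qquad\text{so that}\quad k(L_n)=m.
\end{equation}

We shall prove that $\mu(f)=2\min\{k(f),m-1\}$, starting with the lower bound. For a function $h$ on $\{0,1\}^n$, let $A_h(j)$ be the polynomial of degree at most $n$ whose value at $j=0,\ldots,n$ is the mean of $h$ over the points with exactly $j$ ones. If $h$ is given by a polynomial of degree at most $q$, then $\deg A_h\leq q$. We need the following theorem of Grigoriev \cite{Gri}. It also follows from a theorem of Blekherman; see \cite[Theorem 2.4 and Appendix C]{LPWY}.

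\begin{thm}\label{thm:grig}
If $h$ has degree at most $q\leq n/2$, then $A_{h^2}(j)\geq0$ for all real $j\in[q-1,n-q+1]$.
\end{thm}

\begin{prop}\label{prop:lower}
Suppose that a symmetric quartic $f$ has a multiplier of degree at most $2r$, where $0\leq r\leq m-2$. Then $f_j$ is psd for all real $j\in[r+1,n-r-1]$.
\end{prop}

\begin{proof}
Let $Q=\sum q_i^2\neq0$ and $Qf=\sum h_i^2$. Fix $\alpha,\beta\in\mathbb{R}$ and a point $\underline{y}$ with $Q(\underline{y})\neq0$. For $\underline{x}\in\{0,1\}^n$, evaluate these forms at
\[
\beta(1,\ldots,1)+(\alpha-\beta)\underline{x}+\varepsilon\underline{y}.
\]
For small $\varepsilon>0$ the value of $Q$ at $\underline{x}=0$ is nonzero. Divide all $q_i$ and $h_i$ by a common constant so that $Q$ has mean $1$ on $\{0,1\}^n$. Then the $q_i$ and $h_i$ stay bounded on $\{0,1\}^n$ as $\varepsilon\to0$, and we pass to a limit along a subsequence.

We obtain a nonzero function $\tilde Q$ on $\{0,1\}^n$, a sum of squares of polynomials of degree at most $r$, such that $\tilde Q\tilde f$ is a sum of squares of polynomials of degree at most $r+2$. Here $\tilde f$ takes the value $f_j(\alpha,\beta)$ at the points with $j$ ones. The identity
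\[
A_{\tilde Q}(j)\,f_j(\alpha,\beta)=A_{\tilde Q\tilde f}(j)
\]
holds for $j=0,\ldots,n$, and both sides have degree at most $2r+4\leq n$ in $j$. So it holds for all real $j$. By Theorem \ref{thm:grig}, both $A_{\tilde Q}$ and $A_{\tilde Q\tilde f}$ are nonnegative on $[r+1,n-r-1]$. Since $A_{\tilde Q}$ has only finitely many zeros, $f_j(\alpha,\beta)\geq0$ on this interval.
\end{proof}

We turn to the upper bound, which we first reduce to a one-parameter family of forms for each index. For $1\leq k\leq m-1$ put $\theta=s_k^{-2}$ and $\nu=s_{k+1}/s_k\in[0,1)$. For $\nu<T<1$ define
\begin{equation}\label{eq:fkT}
f_{k,T}=\frac{\theta}{1-T^2}\Big(t^2-\frac P\theta\Big)^2+\frac{2T}{T-\nu}\,H_1+\frac{1+T^2-2T\nu}{1-\nu^2}\Big(H_0-\frac{P^2}\theta\Big).
\end{equation}
We shall use the following known identity (see \cite[Section 3.3]{DGKR}), in which the sum runs over the ordered quadruples of distinct indices:
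\begin{equation}\label{eq:Theta}
\Theta(x_1,\ldots,x_n):=\frac{\sum(x_{i_1}-x_{i_2})^2(x_{i_3}-x_{i_4})^2}{4n(n-1)}=\frac{(n-2)^2}{n(n-1)}P^2-H_0.
\end{equation}
It also holds in three variables, where both sides vanish.

\begin{prop}\label{prop:reduce}
Let $f\in S\mathcal{P}_{n,4}$ have index $k$.
\begin{enumerate}[(i)]
\item If $k=0$, then $f$ is sos.
\item If $k=m$, then $f$ is a limit of forms $\sigma+\lambda L_n$ with $\sigma$ sos and $\lambda\geq0$.
\item If $1\leq k\leq m-1$, then $f$ is a limit of forms $\sigma+\lambda f'$, where $\sigma$ is sos, $\lambda\geq0$, and $f'$ arises from some $f_{k,T}$ by rescaling $t$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume $c\leq0$. Adding $\varepsilon(t^4+H_1)$ with small $\varepsilon>0$ does not change the index, and the sos cone is closed. So we may assume $a>0$ and $c<0$.

Let $\bar s>0$ and let $\bar t$ minimise $F(\cdot,\bar s)$. Then $\bar t>0$, because $c<0$. With $u=-c\bar t/(2\bar s)>0$ and $w=e-u$ we have
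\begin{equation}\label{eq:decomp}
F(t,s)=a(t^2-\bar t^{\,2})^2+u\Big(s-\frac{\bar s}{\bar t}\,t\Big)^2+w(s^2-\bar s^2)+F(\bar t,\bar s).
\end{equation}
Indeed, the difference of the two sides has the form $b't^2+g'$ and has a double zero at $\bar t\neq0$. The first two terms on the right correspond to sos forms. So does the last, if it is nonnegative.

(i) Let $(\bar t,\bar s)$, with $\bar t\geq0$, minimise $F$ on $\mathbb{R}\times[0,s_1]$. The minimum is nonnegative. If $\bar s>0$, then $\partial_sF(\bar t,\bar s)=2w\bar s$. Hence either $w=0$, or $w<0$ and $\bar s=s_1$. Since $s_1^2P^2-H_0$ is sos by (\ref{eq:Theta}), in both cases (\ref{eq:decomp}) shows that $f$ is sos.

If $\bar s=0$, then $c\bar t=\partial_sF(\bar t,0)\geq0$, so $\bar t=0$. As $F(-t,-s)=F(t,s)$, the origin is a local minimum of $F$ in the plane. Hence $bt^2+cts+es^2$ is psd, and $g\geq0$. Evaluating this binary quadratic at $(tz_i,\,z_i^2-P/n)$ and summing over $i$ gives $bt^2P+ctP_3+eH_0$. So $f$ is sos.

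(ii) Take $\bar s=s_m$ in (\ref{eq:decomp}). Since $F$ is negative at a point with $0\leq s<s_m$, we have $w>0$. Now use (\ref{eq:L}).

(iii) Here $F\geq0$ on the lines $s=s_k$ and $s=s_{k+1}$, and $F<0$ somewhere between them. We first subtract squares from $f$ so that $F$ stays nonnegative on the two lines and has a zero on each.

After subtracting a nonnegative multiple of $P^2$, there is a zero on one of the lines, say at $(t',s')$ with $t'\geq0$. For $0\leq\lambda\leq a$, the form $f-\lambda(t^2-t'^2P)^2$ corresponds to $F_\lambda=F-\lambda(t^2-t'^2)^2$. The function $F_\lambda(\sqrt\tau,s')$ is convex on $[0,\infty)$, and at $\tau=t'^2$ it has the same value and the same right derivative as for $\lambda=0$. So it is minimal there, and $F_\lambda\geq0$ on the line $s=s'$.

The polynomial $F_a$ is a constant plus a quadratic form, so it is monotone on each ray from the origin. As it is negative somewhere between the two lines, it is negative somewhere on the other line. Hence the largest $\lambda$ for which $F_\lambda\geq0$ on the other line is less than $a$. For this $\lambda$ the coefficient of $t^4$ is positive, so by maximality $F_\lambda$ has a zero on that line. Replace $F$ by $F_\lambda$; we still have $a>0$ and $c<0$.

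After rescaling $t$ by a positive factor, the two zeros are $(s_k,s_k)$ and $(Ts_k,\nu s_k)$ with $T\geq0$. By (\ref{eq:decomp}),
\[
F=a(t^2-s_k^2)^2+u(s-t)^2+w(s^2-s_k^2),\qquad a,u>0.
\]
The vanishing of $\partial_tF$ and $F$ at the second zero gives
\[
2as_k^2\,T(1-T^2)=u(T-\nu),\qquad w(1-\nu^2)=as_k^2(1-T^2)^2+u(T-\nu)^2.
\]
If $T>0$, the first equation forces $\nu<T<1$, and the two equations give $f=as_k^2(1-T^2)f_{k,T}$. If $T=0$, then $\nu=0$ and $w=as_k^2$, and $u\geq2w$ because $F(t,0)\geq0$. In this case $f=(u-2w)H_1+w\lim_{T\to0}f_{k,T}$.
\end{proof}

Our next aim is to show that $D_kf_{k,T}$ is sos. Fix $1\leq k\leq m-1$ and put $N=n-2k\geq2$, so that $\theta=nk(n-k)/N^2$. We divide the variables into $k$ \textit{pairs} $\{x_{2i-1},x_{2i}\}$ and $N$ \textit{singles} $y_l=x_{2k+l}$. Until the end of the proof of Proposition \ref{prop:upper}, the index $i$ runs from $1$ to $k$, and $l$ from $1$ to $N$. For any quartic $G$, put
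\[
\Phi(G)=\sum_{\sigma\in S_n}\sigma(\Delta^2G),\qquad\text{where }\Delta=\prod_i(x_{2i-1}-x_{2i}).
\]
Then $\Phi$ maps sos forms to sos forms, and $\Phi(f)=D_kf$ for symmetric $f$. Let
\[
\pi_{il}=(y_l-x_{2i-1})(y_l-x_{2i}),\qquad\Omega=\tfrac13\Phi(\pi_{11}^2).
\]
For a real number $\lambda$, we write $G\simeq\lambda$ if $\Phi(G)=\lambda\Omega$, and $G\succeq\lambda$ if $\Phi(G)-\lambda\Omega$ is sos. Such relations can be added. Since $\Omega$ is sos, $G\succeq\lambda$ remains true when $\lambda$ is decreased. We have to show that $f_{k,T}\succeq0$.

Let $W\subset S_n$ be the stabiliser of the set of pairs. It fixes $\Delta^2$, so $\Phi(\sigma G)=\Phi(G)$ for $\sigma\in W$. A \textit{family} $(R_i)$, $(R_l)$ or $(R_{il})$ will always consist of real quadratic forms that are permuted by $W$ in the same way as their indices. Finally, let $\omega$ be a primitive cube root of unity, and let $G^*$ be the value of a form $G$ at the point
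\[
x_1=\omega,\qquad x_2=\bar\omega,\qquad y_1=1,\qquad\text{all other variables }0.
\]
This value is real if $G$ is real and symmetric in $x_1,x_2$.

\begin{lem}\label{lem:exchange}
For every family $(R_{il})$ we have $\sum_{i,l}\pi_{il}R_{il}\simeq kNR_{11}^*$.
\end{lem}

\begin{proof}
It suffices to show that $\pi_{11}R\simeq R^*$ for each quadratic form $R$ that is symmetric in $x_1,x_2$. Let $e_1,e_2$ be the first two elementary symmetric functions of $x_1,x_2,y_1$. Then $e_1^*=e_2^*=0$, $x_1+x_2=e_1-y_1$ and $x_1x_2=e_2-e_1y_1+y_1^2$. Hence
\[
R=R'+R''y_1+R^*y_1^2,
\]
where $R'$ and $R''$ are symmetric in $x_1,x_2,y_1$. Now $\Delta^2\pi_{11}$ is $x_1-x_2$ times a form that is invariant under cyclic permutations of these three variables. The cyclic sums of $x_1-x_2$ and of $(x_1-x_2)y_1$ are zero. Therefore $\Phi(\pi_{11}R)=R^*\Phi(\pi_{11}y_1^2)$. Taking $R=\pi_{11}$, for which $R^*=3$, we see that $\Phi(\pi_{11}y_1^2)=\Omega$.
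\end{proof}

To apply the lemma we choose coordinates adapted to $W$. Let $\bar y$ be the mean of the singles. Define linear forms $\zeta_l,X,\xi_i,\delta_i$, with $\sum\xi_i=0$, by
\[
y_l=\bar y+\zeta_l,\qquad x_{2i-1}+x_{2i}=2\bar y+X+\xi_i,\qquad x_{2i-1}-x_{2i}=2\delta_i.
\]
Put $S=NX/n$, $U=\sum\zeta_l^2$ and $V=\sum\xi_i^2$. The $n$ centred variables $z_1,\ldots,z_n$ are then
\begin{equation}\label{eq:z}
\tfrac12(S+\xi_i)\pm\delta_i\qquad\text{and}\qquad\tfrac12(S-X)+\zeta_l.
\end{equation}
Define quadratic forms $\phi_l,\rho,\rho_i$, with $\sum\rho_i=0$, by
\begin{equation}\label{eq:rho}
\phi_l=\zeta_l^2-\frac UN-X\zeta_l,\qquad\rho+\rho_i=\frac UN+\frac{(X+\xi_i)^2}4-\delta_i^2.
\end{equation}
Then $\sum\phi_l=0$, and
\begin{equation}\label{eq:piP}
\pi_{il}=\rho+\rho_i+\phi_l-\xi_i\zeta_l,\qquad P=\theta S^2+V+\frac nNU-2k\rho.
\end{equation}
So, for a $W$-invariant quadratic form $R$ and for families $(R_i)$ and $(R_l)$, Lemma \ref{lem:exchange} gives
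\begin{equation}\label{eq:rules}
\begin{gathered}
\rho R\simeq R^*,\qquad\sum_i(\rho+\rho_i)R_i\simeq kR_1^*,\qquad\sum_l(\rho+\phi_l)R_l\simeq NR_1^*,\\
UV\simeq(k-1)(N-1).
\end{gathered}
\end{equation}
The last relation comes from $R_{il}=-\xi_i\zeta_l$. Here and below we use the values
\begin{gather*}
t^*=P^*=H_\gamma^*=0,\qquad S^*=-\frac1k,\qquad U^*=\zeta_1^*=1-\frac1N,\qquad V^*=-\xi_1^*=1-\frac1k,\\
\phi_1^*=\frac{(k+1)(N-1)}{kN},\qquad\rho_1^*=\frac{(k-1)(N+1)}{kN},\qquad\rho^*=\frac{N+k+1}{kN}.
\end{gather*}
Put $\kappa=1/\rho^*$.

\begin{lem}\label{lem:squares}
We have $G\succeq\kappa G^*$ in each of the following cases.
\begin{enumerate}[(i)]
\item $G=\rho R$ or $G=R^2$, where $R$ is a $W$-invariant quadratic form.
\item $G=\sum_lR_l^2+\sum_l\phi_lR_l'$, where both families have sum zero and $G^*\geq0$.
\item $G=\sum_iR_i^2$, where the family has sum zero.
\end{enumerate}
\end{lem}

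\begin{proof}
(i) For $\rho R$ this is (\ref{eq:rules}). The form $R^2$ differs by a form of that type from the square $(R-\kappa R^*\rho)^2$, whose starred value is $0$.

(ii) Subtracting a fixed multiple of $\phi_l$ from each $R_l$, and changing $R_l'$ accordingly, we may assume $R_1^*=0$. In a family with sum zero, each starred value with $l\geq2$ is $-1/(N-1)$ times the one with $l=1$. Hence $G^*=\frac N{N-1}\phi_1^*(R_1')^*=\frac{k+1}k(R_1')^*$. By (\ref{eq:rules}),
\[
G\succeq N(R_1')^*=\frac{kN}{k+1}G^*\geq\kappa G^*.
\]

(iii) If $k=1$, then $G=0$. Otherwise the same argument, with $\rho_i$ in place of $\phi_l$, gives $G\succeq\frac{kN}{N+1}G^*$. This suffices, because $G^*=\sum(R_i^*)^2\geq0$.
\end{proof}

\begin{lem}\label{lem:E}
For $\gamma\in\mathbb{R}$ put $\Gamma=S-\gamma t$, $\chi=X\Gamma+V/k$ and
\[
E_\gamma=H_\gamma-\frac nNU\Gamma^2-\frac{k(n-k)}n\chi^2.
\]
Then $E_\gamma\succeq\kappa E_\gamma^*+\Lambda$, where $\Lambda=(k-1)(N-1)/k$.
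\end{lem}

\begin{proof}
Define $\chi_i$ by $\chi+\chi_i=(X+\xi_i)(\Gamma+\xi_i)$, so that $\sum\chi_i=0$. By (\ref{eq:z}) and (\ref{eq:rho}), the $n$ quadratic forms whose squares make up $H_\gamma$ are, up to a common summand,
\[
\tfrac12(\chi+\chi_i)-\rho-\rho_i\pm\delta_i(\Gamma+\xi_i)\qquad\text{and}\qquad\phi_l+\Gamma\zeta_l.
\]
With the common summand included, these $n$ forms add up to zero. Therefore
\[
H_\gamma=\sum_l(\phi_l+\Gamma\zeta_l)^2+2\sum_i\Big(\frac{\chi_i}2-\rho_i\Big)^2+\frac{2kN}n\Big(\frac\chi2-\rho\Big)^2+2\sum_i\delta_i^2(\Gamma+\xi_i)^2.
\]
By (\ref{eq:rho}), the last term equals
\[
\frac2NU(k\Gamma^2+V)+\frac k2\chi^2+\frac12\sum_i\chi_i^2-2\sum_i(\rho+\rho_i)(\Gamma+\xi_i)^2.
\]
It follows that
\begin{align*}
E_\gamma={}&\sum_i(\chi_i-\rho_i)^2+\sum_l\phi_l(\phi_l+2\Gamma\zeta_l)+\sum_i\rho_i^2\\
&+\frac{2kN}n\rho(\rho-\chi)+\frac2NUV-2\sum_i(\rho+\rho_i)(\Gamma+\xi_i)^2.
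\end{align*}
The first term is sos, and (\ref{eq:rules}) applies to the other five. Since $\Gamma^*=-1/k$ and $\chi^*=(N+2)/(kN)$, we obtain
\begin{align*}
E_\gamma&\succeq\Lambda+\frac{(k-1)(N+1)}N+\frac{2(k-1)}n+\frac{2(k-1)(N-1)}N-2k\\
&=\Lambda+(k-1)\Big(1-\frac1N+\frac2n\Big)-2.
\end{align*}
On the other hand, $H_\gamma^*=0$ gives
\begin{align*}
-\kappa E_\gamma^*&=\frac1{N+k+1}\Big(\frac{n(N-1)}{kN}+\frac{(n-k)(N+2)^2}{nN}\Big)\\
&=1+\frac1k-\frac{2(k-1)}n+\frac{2(k-1)}{k(N+k+1)}.
\end{align*}
Hence
\[
E_\gamma\succeq\kappa E_\gamma^*+\Lambda+(k-1)\Big(1-\frac1N-\frac1k+\frac2{k(N+k+1)}\Big).
\]
The last term is zero for $k=1$. It is positive for $k\geq2$, since $N\geq2$.
\end{proof}

\begin{prop}\label{prop:upper}
For $1\leq k\leq m-1$ and $\nu<T<1$, the form $D_kf_{k,T}$ is sos.
\end{prop}

\begin{proof}
Let $u=2T/(T-\nu)$ and $w=(1+T^2-2T\nu)/(1-\nu^2)$ be the positive coefficients in (\ref{eq:fkT}). Put
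\[
\beta=\frac{n-k}N>1,\qquad p=\frac P\theta,\qquad v=\frac V\theta,\qquad J=\frac{nU}{N\theta(1-\nu^2)}.
\]
In the notation of Lemma \ref{lem:E}, $\frac{k(n-k)}n\chi^2=\theta(S\Gamma+\beta v)^2$. So $f_{k,T}=uE_1+wE_0+\theta G$, where
\begin{align*}
G={}&\frac{(t^2-p)^2}{1-T^2}+u\Big[\big(S(S-t)+\beta v\big)^2+(1-\nu^2)J(S-t)^2\Big]\\
&+w\Big[(S^2+\beta v)^2+(1-\nu^2)JS^2-p^2\Big].
\end{align*}
By (\ref{eq:piP}), $p$ equals $S^2+v+(1-\nu^2)J$ up to a constant multiple of $\rho$. Set
\[
h_1=t^2-p+(1-T^2)J,\qquad h_2=S(S-t)+\beta v+\nu(T-\nu)J.
\]
Expanding, we find a $W$-invariant quadratic form $R$ such that
\begin{equation}\label{eq:G}
G=\frac{h_1^2}{1-T^2}+uh_2^2+w(\beta^2-1)v^2+\rho R+2w(\beta-1)vS^2+G_0-\lambda vJ,
\end{equation}
where
\begin{gather*}
G_0=\nu\varepsilon J^2+J\big((1-T^2+T\eta)S^2-2T\eta\,St+\nu\eta\,t^2\big),\\
\varepsilon=2T-\nu-\nu T^2,\qquad\eta=\frac{2(1-T\nu)}{T-\nu},\qquad\lambda=2T^2+4T\nu(\beta-1).
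\end{gather*}
The constants $\varepsilon,\eta,\lambda$ are positive. Lemma \ref{lem:squares}(i) applies to the first four terms of (\ref{eq:G}). Lemma \ref{lem:squares}(iii) applies to the fifth, since $VS^2=\sum(\xi_iS)^2$.

We claim that also $G_0\succeq\kappa G_0^*$. Note that $G_0^*\geq0$, because $t^*=0$ and $J^*>0$. If $N=2$, then $\nu=0$ and $\phi_l=-X\zeta_l$. In this case $G_0=UX\ell=-\sum_l\phi_l\zeta_l\ell$ for a $W$-invariant linear form $\ell$, and Lemma \ref{lem:squares}(ii) applies. If $N\geq3$, then $\nu>0$ and
\[
G_0=\frac\varepsilon\nu J(\nu^2J-S^2)+\frac\eta\nu J(TS-\nu t)^2.
\]
The second term is a positive multiple of $\sum_l(\zeta_l(TS-\nu t))^2$. For the first term, we have
\[
\frac{\theta(1-\nu^2)}{\nu^2}=s_{k+1}^{-2}-s_k^{-2}=\frac{n^3(N-1)}{N^2(N-2)^2}.
\]
Together with (\ref{eq:Theta}) for the $N$ singles, this gives
\begin{align*}
\frac{n^2}{N^2}U(\nu^2J-S^2)&=\frac{(N-2)^2}{N(N-1)}U^2-X^2U\\
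&=\Theta(y_1,\ldots,y_N)+\sum_l\phi_l(\phi_l+2X\zeta_l).
\end{align*}
The form $\Theta(y_1,\ldots,y_N)$ is sos and has starred value $0$. Lemma \ref{lem:squares}(ii) applies to the rest of $G_0$, and the claim follows.

It remains to treat the last term of (\ref{eq:G}). We have $\theta vJ=UV/(k\beta(1-\nu^2))$, $\lambda\leq4T^2\beta$ and $(vJ)^*\geq0$. So (\ref{eq:rules}) gives
\[
-\theta\lambda vJ\succeq\kappa(-\theta\lambda vJ)^*-\frac{4T^2}{1-\nu^2}\Lambda.
\]
Adding all these relations to those of Lemma \ref{lem:E}, we get
\[
f_{k,T}\succeq\kappa f_{k,T}^*+\Big(u+w-\frac{4T^2}{1-\nu^2}\Big)\Lambda.
\]
Here $f_{k,T}^*=0$ by (\ref{eq:fkT}). Since $T-\nu\leq1-\nu$,
\[
(u+w)(1-\nu^2)\geq2T(1+\nu)+1+T^2-2T\nu=(1+T)^2\geq4T^2.
\]
Thus $f_{k,T}\succeq0$, which says that $D_kf_{k,T}$ is sos.
\end{proof}

\begin{thm}\label{thm:main}
Let $n\geq4$, $f\in S\mathcal{P}_{n,4}$ and $k=\min\{k(f),m-1\}$. Then $\mu(f)=2k$, and $D_kf$ is sos. In particular, for $0\leq r\leq m-2$,
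\[
\mu(f)\leq2r\iff f_j\text{ is psd for all real }j\in[r+1,n-r-1].
\]
\end{thm}

\begin{proof}
If $k\geq1$, then $B(f)$ is a nonempty subset of $(k,n/2]$. Proposition \ref{prop:lower} with $r=k-1$ gives $\mu(f)\geq2k$.

If $k(f)\leq m-1$, then $D_kf$ is sos by Propositions \ref{prop:reduce} and \ref{prop:upper}, since the sos cone is closed. This covers all even $n$.

Let $k(f)=m$, so that $n=2m+1$. By Proposition \ref{prop:reduce}(ii), it is enough to show that $D_{m-1}L_n$ is sos. The form $C_{2m}$ is psd \cite[Proposition 2.5]{GKR}; let $q\leq m-1$ be its index. By the even case, $D_q(x_1,\ldots,x_{2m})\,C_{2m}$ is sos, where $D_q$ is formed in $2m$ variables. Replace each $x_i$ by $x_i-x_n$. As $D_q$ and $L_n$ depend only on differences of variables, we find that $D_q(x_1,\ldots,x_{2m})\,L_n$ is sos. By (\ref{eq:L}) and the lower bound, $q=m-1$. Summing over $S_n$ shows that $D_{m-1}L_n$ is sos.

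The last assertion follows from Lemma \ref{lem:interval} and $f_{n-j}(\alpha,\beta)=f_j(\beta,\alpha)$.
\end{proof}

\begin{thm}\label{thm:max}
For every $n\geq2$,
\[
\mu_S(n,4)=2\lfloor n/2\rfloor-2.
\]
Each even number from $0$ up to this value equals $\mu(f)$ for some $f\in S\mathcal{P}_{n,4}$. Moreover $\mu(L_{2m+1})=\mu(C_{2m})=2m-2$ for $m\geq2$.
\end{thm}

\begin{proof}
For $n\leq3$ this is Hilbert's theorem \cite{H88}. For $n\geq4$, the upper bound and the values for $L_{2m+1}$ and $C_{2m}$ were obtained in Theorem \ref{thm:main} and its proof. For $1\leq k\leq m-1$, the form $f_{k,T}$ is psd by Proposition \ref{prop:upper}. Its polynomial $F$ vanishes at $(s_k,s_k)$, and $\partial_sF>0$ there. So $f_{k,T}$ has index $k$, and $\mu(f_{k,T})=2k$.
\end{proof}

This proves (\ref{eq:intro}).

\section{Quadratic multipliers for Symmetric forms}

We now consider $\mathcal{Q}_1(S)$ in all degrees. The device used in \cite{CL,GKR} to raise the degree also works for multipliers.

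\begin{lem}\label{lem:raise}
We have $\mu_S(n,2d+2)\geq\mu_S(n,2d)$. In particular, $\mu_S(n,2d)\geq2\lfloor n/2\rfloor-2$ for all $d\geq2$.
\end{lem}

\begin{proof}
Let $t=\frac1n\sum x_i$. If $Qt^2f=\sum h_i^2$, then each $h_i$ vanishes on the hyperplane $t=0$ and is divisible by $t$. Hence $Qf$ is sos, and so $\mu(t^2f)=\mu(f)$. Now use Theorem \ref{thm:max}.
\end{proof}

The pairs $(4,6)$, $(5,6)$ and $(3,8)$ remain to be examined. Symmetric examples for the first two were certified in \cite{GKZ}. We include a proof by hand.

\begin{prop}\label{prop:sextic}
For $n=4,5$ we have $\mu_S(n,6)\geq4$.
\end{prop}

\begin{proof}
Let $p_q=\sum x_i^q$ and $f=6p_6-5p_2p_4+p_2^3$. At a point of $\{0,\pm1\}^n$ with $j$ nonzero entries, $f$ takes the value $j(j-2)(j-3)$. An even symmetric sextic that is nonnegative on $\{0,1\}^n$ is psd \cite{CLR}, so $f$ is psd.

Suppose that $f$ has a quadratic multiplier. Averaging over the signed permutations, we get $p_2f=\sum h_i^2$ with quartics $h_i$. The average of $h_i$ over the sign changes is $q_i(x_1^2,\ldots,x_n^2)$, where $q_i$ is a quadratic form that vanishes at all points of $\{0,1\}^n$ with two or three ones. For $n=4,5$, such a form is zero \cite[Lemma 2.7]{GKR}. So $x_1^4$ occurs in no $h_i$. This contradicts $f(1,0,\ldots,0)=2$.
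\end{proof}

For ternary octics we use the idea of Blekherman, Smith and Velasco \cite{BSV} of deforming away the isolated real points of a curve. We only have to choose the curve symmetrically.

\begin{prop}\label{prop:octic}
We have $\mu_S(3,8)\geq4$.
\end{prop}

\begin{proof}
Use the coordinates $t=(x_1+x_2+x_3)/3$ and $Z=x_1+\omega x_2+\bar\omega x_3\in\mathbb{C}$ on $\mathbb{R}^3$. The real forms
\[
h=8|Z|^4-18t\operatorname{Re}(Z^3)+11t^2|Z|^2-t^4,\qquad g=t^6(t^2-2|Z|^2)
\]
are symmetric. The quartic $h$ has no real projective zero with $t=0$. For $t=1$,
\begin{equation}\label{eq:h}
h=(|Z|-1)^2(2|Z|-1)(4|Z|+1)+18\big(|Z|^3-\operatorname{Re}(Z^3)\big).
\end{equation}
So the zeros of $h$ with $t=1$ and $|Z|>1/2$ are the three non-collinear points $Z=1,\omega,\bar\omega$, and $g<0$ at these points. The form $h$ is indefinite. It is also irreducible over $\mathbb{R}$. Indeed, a linear factor would have a real zero with $t=0$, and a product of two real quadratic forms has at most two isolated real projective zeros.

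For $0<\varepsilon<1$ put $h_\varepsilon=h+\varepsilon t^4$. By (\ref{eq:h}), $g>0$ at every nontrivial real zero of $h_\varepsilon$. By compactness of the sphere, $f_\varepsilon=g+\lambda_\varepsilon h_\varepsilon^2$ is psd for some $\lambda_\varepsilon>0$. Suppose that each $f_\varepsilon$ has a quadratic multiplier $Q_\varepsilon$. Reduce the quintics in an sos expression of $Q_\varepsilon f_\varepsilon$ modulo $h_\varepsilon$, as polynomials in $t$. This gives
\[
Q_\varepsilon g=\sigma_\varepsilon+h_\varepsilon R_\varepsilon,
\]
where $\sigma_\varepsilon$ lies in the closed cone of sums of squares of quintics of degree at most $3$ in $t$. Scale so that $\|Q_\varepsilon\|+\|\sigma_\varepsilon\|=1$. Then $R_\varepsilon$ stays bounded as $\varepsilon\to0$, since multiplication by $h$ is injective. Along a subsequence we obtain $Qg=\sigma+hR$, with $Q$ a psd quadratic form, $\sigma$ in the same cone, and $(Q,\sigma)\neq(0,0)$.

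At the three isolated zeros of $h$ we have $g<0\leq\sigma$, so $Q$ vanishes there. Hence $Q=0$. Each quintic in $\sigma$ therefore vanishes at all real zeros of $h$, and is divisible by $h$ by \cite[Theorem 4.5.1]{BCR}. Having degree at most $3$ in $t$, it is zero. So $\sigma=0$, a contradiction.
\end{proof}

\begin{thm}\label{thm:quadratic}
Every $f\in S\mathcal{P}_{n,2d}$ has a quadratic multiplier if and only if
\[
n\leq2,\quad\text{or}\quad d=1,\quad\text{or}\quad(n,2d)\in\{(3,4),(3,6),(4,4),(5,4)\}.
\]
\end{thm}

\begin{proof}
The pairs $(4,4)$ and $(5,4)$ are covered by Theorem \ref{thm:max}, and the other listed pairs by Hilbert's theorems \cite{H88,H93}. Any pair not listed has $n=3$ and $2d\geq8$, or $n\in\{4,5\}$ and $2d\geq6$, or $n\geq6$ and $2d\geq4$. In these cases $\mu_S(n,2d)\geq4$, by Lemma \ref{lem:raise} and Propositions \ref{prop:sextic} and \ref{prop:octic}.
\end{proof}

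All entries of the chart in the Introduction are now established. Thus $\mathcal{Q}_r(S)$ is settled for all $r$ when $2d=4$, and for all $(n,2d)$ when $r\leq1$. For the entries marked with $\geq$ we have proved only lower bounds, and we do not determine the exact values.

\begin{thebibliography}{99}

\bibitem{Artin} E. Artin, \textit{\"Uber die Zerlegung definiter Funktionen in Quadrate}, Abh. Math. Sem. Univ. Hamburg 5 (1927), 100--115.

\bibitem{BGP} G. Blekherman, J. Gouveia and J. Pfeiffer, \textit{Sums of squares on the hypercube}, Math. Z. 284 (2016), 41--54.

\bibitem{BR} G. Blekherman and C. Riener, \textit{Symmetric nonnegative forms and sums of squares}, Discrete Comput. Geom. 65 (2021), 764--799.

\bibitem{BSV} G. Blekherman, G. G. Smith and M. Velasco, \textit{Sharp degree bounds for sum-of-squares certificates on projective curves}, J. Math. Pures Appl. 129 (2019), 61--86.

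\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \textit{Real Algebraic Geometry}, Springer, Berlin, 1998.

\bibitem{CL} M. D. Choi and T. Y. Lam, \textit{An old question of Hilbert}, Queen's Papers in Pure and Appl. Math. 46 (1977), 385--405.

\bibitem{CLR} M. D. Choi, T. Y. Lam and B. Reznick, \textit{Even symmetric sextics}, Math. Z. 195 (1987), 559--580.

\bibitem{CP} N. Coleman and D. V. Pasechnik, \textit{The cases of Hilbert 17th Problem where a quadratic multiplier suffices}, arXiv:2612.43148.

\bibitem{DGKR} S. Debus, C. Goel, S. Kuhlmann and C. Riener, \textit{On nonnegative invariant quartics in type $A$}, arXiv:2402.03722.

\bibitem{DS} S. Debus and R. Schabert, \textit{Hilbert's 17th problem for symmetric functions: undecidability and a counterexample}, arXiv:2611.16690.

\bibitem{GKR} C. Goel, S. Kuhlmann and B. Reznick, \textit{On the Choi--Lam analogue of Hilbert's 1888 theorem for symmetric forms}, Linear Algebra Appl. 496 (2016), 114--120.

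\bibitem{Gri} D. Grigoriev, \textit{Complexity of Positivstellensatz proofs for the knapsack}, Comput. Complexity 10 (2001), 139--154.

\bibitem{GKZ} F. Guo, E. L. Kaltofen and L. Zhi, \textit{Certificates of impossibility of Hilbert--Artin representations of a given degree for definite polynomials and functions}, Proc. ISSAC 2012, ACM, 195--202.

\bibitem{H88} D. Hilbert, \textit{\"Uber die Darstellung definiter Formen als Summe von Formenquadraten}, Math. Ann. 32 (1888), 342--350.

\bibitem{H93} D. Hilbert, \textit{\"Uber tern\"are definite Formen}, Acta Math. 17 (1893), 169--197.

\bibitem{LPWY} T. Lee, A. Prakash, R. de Wolf and H. Yuen, \textit{On the sum-of-squares degree of symmetric quadratic functions}, Proc. 31st Conference on Computational Complexity, 2016; arXiv:1601.02311.

\bibitem{LPR} H. Lombardi, D. Perrucci and M.-F. Roy, \textit{An elementary recursive bound for effective Positivstellensatz and Hilbert's 17th problem}, Mem. Amer. Math. Soc. 263 (2020), no. 1277.

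\end{thebibliography}

\end{document}
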